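\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}
\title{Exact Vacuum and Spin Gap of a Non-Abelian Non-Local Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-local Thirring model with $SU(N)$ spin-flipping interactions, which bosonization does not reduce to free fields. We obtain an exact ground state for arbitrary charge potentials and for a family of spin potentials containing one arbitrary function. This state has Jastrow form and is unchanged when the density and current potentials are interchanged. We then prove an explicit lower bound on the spin gap in infinite volume, as a functional of the potentials. The bound holds for every $N\ge2$ and any number of channels. It is positive even for short-range potentials for which the abelian model is gapless. A special case is a chiral Gross-Neveu model with a $1/\cosh$ interaction.
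\end{abstract}

\section{Introduction}

Electrons in a quantum wire interact over finite distances, and they carry spin. If they only scatter forward without flipping their spins, the Hamiltonian is quadratic in bosonic modes and can be diagonalized for any potential \cite{ML}. The non-local Thirring model (NLT) \cite{NRT} is a field theory of this situation. Using the method of \cite{FMS}, Barci and Na\'on \cite{BN} computed its ground state wave functional (GSWF). They found a Jastrow form, symmetric under the exchange of the density-density and current-current potentials. Later work treated excited states \cite{PGL}, the fermionic Jastrow-Slater form of the vacuum \cite{TS} and inhomogeneous liquids \cite{BD}. All these results concern free bosons.

Spin-flipping processes lead to a non-abelian model, already formulated in \cite{NRT}, about which much less is known. Iucci, Li and Na\'on \cite{ILN} estimated its gap in the self-consistent harmonic approximation. They had to take the spin-flipping potential to be a contact one, and left the distance-dependent case open. The same approximation was then applied to non-local backward and umklapp scattering \cite{FIN}. Exact results on the gap are known for contact interactions, from refermionization \cite{LE} or from the Bethe ansatz for the chiral Gross-Neveu model \cite{GN,AL}. There is also a rigorous proof of mass generation in the Gross-Neveu model at large $N$ \cite{KMR}.

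Here we extend the result of \cite{BN} to the non-abelian model. The two charge potentials are arbitrary and the two spin potentials obey a single relation, eq.~(\ref{family}). For this family we find an exact vacuum, eq.~(\ref{vacuum}), and prove the bound (\ref{main}) on the spin gap. No integrability, large $N$ limit or small coupling is used. The bound is our principal result. To our knowledge, no proof of a gap has been published for such a family of non-local Thirring models.

The vacuum itself belongs to a known class. Its spin part is a smeared Ishibashi state \cite{I}, or equivalently a thermofield double. Such states were proposed as approximate vacua by Qi, Katsura and Ludwig \cite{QKL} and by Cardy \cite{C}. Cottrell, Freivogel, Hofman and Lokhande \cite{CFHL} gave a general recipe for sums of squares that annihilate a thermofield double, and our spin Hamiltonians turn out to be of that type. The recipe does not guarantee a gap. Those authors found that it gives none for free massless bosons with short-range couplings, and they argued from eigenstate thermalization that interacting theories should have one. A related gap has been proved for thermal spin chains, with all single-site operators coupled \cite{BC}. That theorem does not apply to a continuum theory in which only currents are coupled. Our argument was suggested by the Clark-Ocone proof of the Poincar\'e inequality for paths on a positively curved manifold \cite{RWZZ}, although we use no result from that theory.

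In Section 2 we define the model and determine when its sum-of-squares form has a null vector. Section 3 gives the ground state, in terms of fermions and in the density representation. In Section 4 we pass to the infinite line, and in Section 5 we prove the gap. Section 6 treats particular potentials and Section 7 collects our conclusions. Two technical steps are carried out in the Appendix.

\section{The Model and its Sum-of-Squares Form}

Consider right and left moving fermions $\Psi_R,\Psi_L$ with $N$ spin states and $k$ channels. The free Hamiltonian is
\be
H_0=\int dx\,:\!\left(-i\Psi_R^\dagger\partial_x\Psi_R+i\Psi_L^\dagger\partial_x\Psi_L\right)\!: .
\ee
We begin on a ring of length $\Lambda$ with antiperiodic boundary conditions. There $\int dp$ stands for $(2\pi/\Lambda)\sum_p$, and $\delta(p)$ for $(\Lambda/2\pi)\delta_{p,0}$.

Let $t^a$, $a=1,\dots,N^2-1$, be the generators of $SU(N)$, with
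\be
{\rm tr}\,t^at^b=\delta^{ab},\qquad [t^a,t^b]=if^{abc}t^c,\qquad f^{abc}f^{abd}=2h\,\delta^{cd},\qquad h=N .
\label{lie}
\ee
We also set $t^0=1/\sqrt N$. The currents $J^a_r=\,:\!\Psi_r^\dagger t^a\Psi_r\!:$ are summed over channels. Their Fourier components $J^a_r(p)=\int dx\,e^{-ipx}J^a_r(x)$ satisfy
\be
[J^a_{r}(p),J^b_{r}(q)]=if^{abc}J^c_{r}(p+q)\pm kp\,\delta^{ab}\delta(p+q),
\label{KM}
\ee
with the upper sign for $r=R$. Currents of opposite branches commute. In terms of $\rho^a=J_R^a+J_L^a$ and $j^a=J_R^a-J_L^a$, the model is
\be
H=H_0+\frac12\sum_{a\ge0}\int dx\,dy:\!\left[U^a_0(x-y)\rho^a(x)\rho^a(y)+U^a_1(x-y)j^a(x)j^a(y)\right]\!: .
\label{H}
\ee
The colons subtract the expectation value in the Dirac sea $|0\rangle$. The potentials are real and even. They equal $U^c_\mu$ for $a=0$ (charge) and $U^s_\mu$ for all $a\ge1$ (spin).

The Sugawara construction \cite{A,DMS} splits $H_0$ into commuting charge, spin and channel parts. Hence $H=H_c+H_s+H_{ch}$. The channel part $H_{ch}\ge0$ is not affected by the interaction and is absent for $k=1$. The spin part is
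\be
H_s=\frac1{4(k+h)}\sum_{a\ge1}\int dp:\!\left[u_0(p)\rho^a(-p)\rho^a(p)+u_1(p)j^a(-p)j^a(p)\right]\!:,
\label{Hs}
\ee
where $u_\mu=1+(k+h)\hat U^s_\mu/\pi$. The charge part has the same form with $a=0$, $h=0$ and functions $u^c_\mu$. We assume that all these functions are positive for $p\neq0$ and polynomially bounded at large $p$. On the ring they are given finite non-negative values at $p=0$. We define
\be
K(p)=\sqrt{u_1/u_0},\qquad \omega(p)=|p|\sqrt{u_0u_1},
\label{Kw}
\ee
and likewise $K_c(p)$. If the currents were abelian, $\omega$ would be the dispersion relation of the collective modes.

The model of \cite{BN} with instantaneous potentials $v_0,v_1$ is the case $N=k=1$, with $u^c_0=1+g^2v_0/\pi$ and $1/u^c_1=1+g^2v_1/\pi$. The exchange $v_0\leftrightarrow v_1$ is therefore the map
\be
(u_0,u_1)\longrightarrow(1/u_1,1/u_0)\qquad(p\ne0),
\label{exchange}
\ee
which we can apply in either sector. It leaves $K$ fixed.

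For $p\ne0$ let
\be
D^a(p)=\rho^a(p)+\sgn(p)K(p)\,j^a(p).
\label{D}
\ee
In $D^a(p)^\dagger D^a(p)+D^a(-p)^\dagger D^a(-p)$ the mixed terms combine into commutators with equal indices, which are numbers. So, apart from a constant and the $p=0$ terms, the integrand of (\ref{Hs}) can be replaced by $u_0D^{a\dagger}D^a$. The same holds in the charge sector. There the $D$'s commute, and their common null vector depends only on $K_c$. This accounts for the symmetry found in \cite{BN}.

In the spin sector there is an obstruction. For $p>0$, $D^a(p)$ is proportional to $J_R^a(p)+\tau(p)J^a_L(p)$, with $\tau=(1-K)/(1+K)$. Suppose that a non-zero vector $\psi$ in the domain of $H_0$ is annihilated by all the $D^a(p)$. Taking the commutator of two of them and subtracting a third, we get
\be
\left[\tau(p+q)-\tau(p)\tau(q)\right]J^c_L(p+q)\,\psi=0,\qquad p,q>0 .
\ee
By (\ref{KM}), $\|J^c_L(p)\psi\|^2\ge(kp\Lambda/2\pi)\|\psi\|^2$ for $p>0$. It follows that $\tau(2\pi n/\Lambda)=\tau_1^n$ for some $\tau_1\in(-1,1)$. If $\tau_1=0$ the two branches decouple. The sign of $\tau_1$ is reversed by translating the left movers through half the ring. The remaining case is $\tau(p)=e^{-2\ell p}$ for some length $\ell>0$, that is,
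\be
u_1(p)=u_0(p)\tanh^2\ell p .
\label{family}
\ee
From now on we impose this relation for all $p$. The function $u_0$, or equivalently $\omega=u_0\,p\tanh\ell p$, remains arbitrary.

It is convenient to rescale (\ref{D}) and to include $p=0$, by defining
\be
A^a(p)=\cosh(\ell p)\,\rho^a(p)+\sinh(\ell p)\,j^a(p)=e^{\ell p}J^a_R(p)+e^{-\ell p}J^a_L(p).
\label{Adef}
\ee
We then have
\be
H_s=E_s+\frac1{4(k+h)}\sum_{a\ge1}\int dp\,\frac{u_0(p)}{\cosh^2\ell p}\,A^a(p)^\dagger A^a(p).
\label{squares}
\ee
The constant is fixed by $\langle0|H_s|0\rangle=0$:
\be
E_s=-\frac{k(N^2-1)}{4(k+h)}\sum_p\frac{|p|\,u_0(p)\,e^{-2\ell|p|}}{\cosh^2\ell p}.
\label{Es}
\ee

\section{Ground State Wave Functional}

We now construct a null vector of the operators (\ref{Adef}). For each fermion momentum $q$, each spin state and each channel, fill the orbital
\be
\phi_q=e^{-\ell q}|R,q\rangle+e^{\ell q}|L,q\rangle .
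\label{orbital}
\ee
Call the resulting normalized Slater determinant $|S\rangle$. At large $|q|$ the orbitals approach those of the Dirac sea exponentially fast. Thus $|S\rangle$ lies in Fock space, in the domain of every power of $H_0$, and $\langle0|S\rangle\neq0$.

As a one-body operator, $A^a(p)$ acts by $t^a$ on the spin index and sends $\phi_q$ to
\be
e^{\ell p}e^{-\ell q}|R,q-p\rangle+e^{-\ell p}e^{\ell q}|L,q-p\rangle=\phi_{q-p}.
\ee
For $p\ne0$ it therefore moves a fermion into another orbital that is already filled. For $p=0$ it is the total spin or charge relative to the sea, and these vanish in $|S\rangle$. Hence
\be
A^a(p)|S\rangle=0\qquad\mbox{for all $p$ and all $a\ge0$}.
\label{null}
\ee
By (\ref{squares}), $|S\rangle$ is a ground state of $H_s$, with energy (\ref{Es}).

It remains to adjust the other two sectors. Let $\Pi$ project onto the states with $\rho^0(0)=j^0(0)=0$ and $H_{ch}=0$. It commutes with the charge and spin currents. Also $\Pi|S\rangle\ne0$, since $\Pi|0\rangle=|0\rangle$. Define
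\be
|\Omega\rangle\propto\exp\left\{-\frac1{4k}\int_{p\ne0}\frac{dp}{|p|}\left[\frac1{K_c(p)}-\coth\ell|p|\right]\rho^0(-p)\rho^0(p)\right\}\Pi|S\rangle .
\label{vacuum}
\ee
The exponential commutes with the spin currents, so $A^a(p)|\Omega\rangle=0$ for $a\ge1$. For $a=0$, eq.~(\ref{null}) reads $j^0(p)|S\rangle=-\coth(\ell p)\rho^0(p)|S\rangle$. We move $j^0$ through the exponential by means of $[j^0(p),\rho^0(q)]=2kp\,\delta(p+q)$, and find
\be
\left[\rho^0(p)+\sgn(p)K_c(p)j^0(p)\right]|\Omega\rangle=0 .
\label{charge}
\ee
Thus every charge oscillator is in its ground state. The exponential is understood mode by mode. After normalization the product converges under the usual condition $\sum_p(K_c(p)-1)^2<\infty$ for the charge Bogoliubov transformation to be unitary. If this condition fails, the product defines the charge representation, as in the local Thirring model.

We have shown that {\em the Jastrow-Slater state (\ref{vacuum}) is an exact ground state of (\ref{H}), for arbitrary charge potentials and all spin potentials obeying (\ref{family})}.

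Let us pass to the density representation. The currents of the diagonal generators $t^a$ obey an abelian algebra. For each of them $|\Omega\rangle$ satisfies the oscillator condition (\ref{charge}), with $K_c$ replaced by $K=\tanh\ell|p|$ when $a\ne0$. The corresponding densities are therefore independent Gaussian fields, with covariance $k|p|K_c(p)\delta(p+q)$ or $k|p|K(p)\delta(p+q)$. In terms of the densities $\rho_\alpha$ of the $N$ spin states, their distribution is
\be
|\psi_0[\rho]|^2\propto\exp\left\{-\frac1{2k}\sum_{\alpha,\beta}\int\frac{dp}{|p|}\,\rho_\alpha(-p)\left[\frac1{NK_c(p)}+\Big(\delta_{\alpha\beta}-\frac1N\Big)\coth\ell|p|\right]\rho_\beta(p)\right\}.
\label{GSWF}
\ee
For $N=k=1$ this is the functional of \cite{BN}, with the sign of the exponent that makes it normalizable.

As in that work, we may evaluate the exponent on the line for a neutral set of particles and holes, with positions $x_i$, spins $\alpha_i$ and signs $e_i=\pm1$. We drop the self-energies and use the distributional identity $\int_0^\infty dp\,\sin px\,\coth\ell p=(\pi/2\ell)\coth(\pi x/2\ell)$. The result is the Jastrow product
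\be
|\psi_0|^2\propto\prod_{i<j}\left[\varphi_c(x_i-x_j)^{1/N}\left|\sinh\frac{\pi(x_i-x_j)}{2\ell}\right|^{\delta_{\alpha_i\alpha_j}-1/N}\right]^{2e_ie_j/k},
\ee
where $(\ln\varphi_c)'(x)=\int_0^\infty dp\,\sin(px)/K_c(p)$.

The state (\ref{vacuum}) depends on the potentials only through $K_c$ and $\ell$. The exchange (\ref{exchange}), in either sector, thus preserves the whole vacuum, including its non-Gaussian spin correlations.

\section{The Vacuum in Infinite Volume}

From here on we consider only the spin sector, and sums run over $a\ge1$. The one-body density matrix of $|S\rangle$ is a Riemann sum over $q$. As $\Lambda\to\infty$, the state therefore tends to the quasi-free state in which the orbitals (\ref{orbital}) are filled for all real $q$.

The two components of $\phi_q$ are the values of $e^{iqz}$ at $z=x+i\ell$ and $z=x-i\ell$. So the filled space is the Hardy space of the strip $|{\rm Im}\,z|<\ell$, with right movers on the upper edge and left movers on the lower one. Introduce the coordinates
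\be
\zeta=e^{\pi z/2\ell}=\frac{1+w}{1-w},
\ee
in which the strip becomes the half-plane ${\rm Re}\,\zeta>0$ and the disk $|w|<1$. The map $\phi\mapsto\phi(z(w))(dz/dw)^{1/2}$ is unitary on boundary values and respects multiplication by functions. It takes the Hardy space of the strip onto that of the disk, which is spanned by $w^n$, $n\ge0$. Our state thus becomes the ordinary Dirac sea of chiral fermions on the unit circle.

The spin currents on this circle have modes with $(\cJ^a_n)^\dagger=\cJ^a_{-n}$ and
\be
[\cJ^a_n,\cJ^b_{n'}]=if^{abc}\cJ^c_{n+n'}+kn\,\delta^{ab}\delta_{n+n',0}.
\label{KMdisk}
\ee
For $\xi=\sum\xi_nw^n$ we write $\cJ^a(\xi)=\sum\xi_n\cJ^a_n$. The currents $J_R$ and $J_L$ correspond to functions supported on the two semicircles. The weights in (\ref{Adef}) are the boundary values of $e^{-ipz}$, so that
\be
A^a(p)=\cJ^a(\zeta^{-i\nu}),\qquad \nu=\frac{2\ell p}\pi .
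\label{Adisk}
\ee
Since $\zeta^{-i\nu}$ is holomorphic in the disk, only modes with $n\ge0$ occur here.

We need some standard facts \cite{DMS}. The Fock space is an orthogonal sum of irreducible unitary highest-weight modules of (\ref{KMdisk}). In each of them the operators defined by
\be
(k+h)L_0=\frac12\cJ^a_0\cJ^a_0+\sum_{n\ge1}\cJ^a_{-n}\cJ^a_n,\qquad
(k+h)L_1=\sum_{n\ge0}\cJ^a_{-n}\cJ^a_{n+1}
\label{sug}
\ee
and $L_{-1}=L_1^\dagger$ generate $sl(2)$, and $[L_{n'},\cJ^a_n]=-n\cJ^a_{n+n'}$. The eigenspaces of $L_0$ are finite-dimensional. The eigenvalue zero occurs only for the highest-weight vector $\Omega$ of the vacuum module. This vector is the spin vacuum.

Fix any such module $\cH$. Let $P_\Omega$ be the projector on $\Omega$ if $\cH$ is the vacuum module, and zero otherwise. Let $\cD$ be the space of finite sums of eigenvectors of $L_0$. We call a vector smooth if it lies in the domain of all powers of $L_0$. According to (\ref{squares}), the excitation energy of $\psi$ is
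\be
\cE[\psi]=\frac1{4(k+h)}\sum_a\int dp\,\frac{u_0(p)}{\cosh^2\ell p}\,\|A^a(p)\psi\|^2 .
\label{energy}
\ee
The spin gap $\Delta$ is the infimum of $\cE[\psi]$ over all modules and all smooth unit vectors with $P_\Omega\psi=0$. If $O$ is a polynomial in currents smeared with smooth compactly supported functions, then $O\Omega$ is smooth and $\cE[O\Omega]=\langle\Omega,O^\dagger[H_s,O]\Omega\rangle$. A lower bound on $\Delta$ is thus a gap in the usual infinite-volume sense.

\section{The Spin Gap}

We first take $\psi\in\cD$ and $u_0$ bounded. Both restrictions are lifted in Appendix A.2. We shall express the norm and the energy of $\psi$ through a single vector-valued function $\Phi(s)$. The energy measures how fast $\Phi$ varies, and the non-abelian commutators will prevent it from varying slowly.

For $\lambda>0$ define
\be
B^a(\lambda)=\cJ^a(e^{-\lambda\zeta})=e^{-\lambda}\sum_{n\ge0}{\cal L}_n(2\lambda)\,(\cJ^a_n-\cJ^a_{n+1}),
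\label{B}
\ee
where we have used the generating function of the Laguerre polynomials ${\cal L}_n$. On any vector of $\cD$ the sum is finite, and $B^a(\lambda)$ maps $\cD$ into itself. Define also
\be
P=L_0-\tfrac12(L_1+L_{-1}).
\ee
On $\cD$ these operators satisfy
\begin{align}
[B^a(\lambda'),B^b(\lambda)]&=if^{abc}B^c(\lambda+\lambda'),\label{BB}\\
B^a(\lambda)P&=(P+\lambda)B^a(\lambda),\label{BP}\\
\sum_a\int_0^\infty d\lambda\,\langle B^a(\lambda)\phi',B^a(\lambda)\phi\rangle&=(k+h)\langle\phi',P\phi\rangle .\label{BBP}
\end{align}
Equation (\ref{BB}) holds because non-negative modes produce no central term. For (\ref{BP}), note that $[P,\cJ^a(\xi)]=\cJ^a(\frac12(1-w)^2\partial_w\xi)=\cJ^a(\partial_\zeta\xi)$. For (\ref{BBP}), the relation $\int_0^\infty d\lambda\,e^{-2\lambda}{\cal L}_n(2\lambda){\cal L}_{n'}(2\lambda)=\frac12\delta_{nn'}$ turns the left side into a matrix element of
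\[
\frac12\sum_{n\ge0}(\cJ^a_{-n}-\cJ^a_{-n-1})(\cJ^a_n-\cJ^a_{n+1}),
\]
which equals $(k+h)P$ by (\ref{sug}).

To define functions of $P$, decompose $\cD$ into orthogonal lowest-weight representations of $sl(2)$. In one of lowest weight $\delta>0$, $P$ is the tridiagonal matrix with diagonal entries $n+\delta$ and off-diagonal entries $-\frac12\sqrt{(n+1)(n+2\delta)}$. This is the recursion matrix of the generalized Laguerre polynomials. Hence $P$ acts as multiplication by $E$ on the polynomials in $L^2((0,\infty),E^{2\delta-1}e^{-2E}dE)$. Consequently $P$ defines a non-negative self-adjoint operator, whose kernel is the range of $P_\Omega$. Moreover, the spectral measure of any vector of $\cD$ has an exponential tail.

From (\ref{BP}) and (\ref{BBP}) we obtain, for $\phi\in\cD$ and any polynomial $g$,
\be
\sum_a\int_0^\infty d\lambda\,\langle B^a(\lambda)\phi,\,g(P+\lambda)B^a(\lambda)\phi\rangle=(k+h)\langle\phi,Pg(P)\phi\rangle .
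\label{key}
\ee
Each side is the integral of $g$ against a positive measure on $(0,\infty)$. The two measures have the same moments, and the one on the right has an exponential tail, so they coincide. Therefore (\ref{key}) holds for every measurable $g\ge0$ on $(0,\infty)$, with $Pg(P)$ set to zero on the kernel of $P$. This identity plays the role of the Clark-Ocone formula.

Now let $\Phi(s)$ be the vector with components $B^a(e^s)\psi$, and put
\be
\sigma(s)=\frac{e^s}{P+e^s},\qquad \sigma'=\sigma(1-\sigma),\qquad 0\le\sigma'\le\tfrac14 .
\ee
We shall compare the two quantities
\be
X=\int ds\,\langle\Phi,\sigma^2\Phi\rangle,\qquad Y=\int ds\,\langle\Phi,\sigma'\Phi\rangle ,
\label{XY}
\ee
where the scalar product includes the sum over $a$. Since $\sigma^2+\sigma'=\sigma$, eq.~(\ref{key}) with $g(E)=1/E$ gives
\be
X+Y=\int ds\,\langle\Phi,\sigma\Phi\rangle=(k+h)\,\|(1-P_\Omega)\psi\|^2 .
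\label{norm}
\ee

Next apply (\ref{key}) to $\phi=B^b(\lambda)\psi$ with $g(E)=(E+\lambda)^{-2}$. Summing over $b$ and integrating over $\lambda$, we find
\be
(k+h)Y=\sum_{a,b}\int_0^\infty\!\!\int_0^\infty d\lambda\,d\lambda'\,\left\|\frac1{P+\lambda+\lambda'}B^a(\lambda')B^b(\lambda)\psi\right\|^2 .
\ee
The integral is unchanged if the two $B$'s are interchanged. We average the two orderings and use $\|x\|^2+\|y\|^2\ge\frac12\|x-y\|^2$. With (\ref{BB}) and (\ref{lie}) this yields
\begin{align}
(k+h)Y&\ge\frac14\sum_{a,b}\iint d\lambda\,d\lambda'\,\left\|\frac1{P+\lambda+\lambda'}[B^a(\lambda'),B^b(\lambda)]\psi\right\|^2\nonumber\\
&=\frac h2\sum_c\int_0^\infty\lambda\,d\lambda\,\left\|\frac1{P+\lambda}B^c(\lambda)\psi\right\|^2=\frac h2\,X .
\end{align}
Equivalently,
\be
Y\ge\theta\,(X+Y),\qquad \theta=\frac h{2k+3h}.
\label{rigid}
\ee
This is the step that requires a non-abelian group. The weight $\sigma'$ is concentrated near $e^s=P$, whereas $\sigma$ extends over the half-line $e^s>P$. A slowly varying $\Phi$ would thus violate (\ref{rigid}).

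To make this quantitative we bring in the energy. We write $\widehat F(\nu)=\int ds\,e^{i\nu s}F(s)$. By (\ref{B}), $\Phi$ is bounded and decays rapidly as $s\to+\infty$, and $\Phi'$ decays at least exponentially in both directions. The integral
\[
\int_0^\infty d\lambda\,\lambda^{i\nu}\zeta e^{-\lambda\zeta}=\Gamma(1+i\nu)\,\zeta^{-i\nu}
\]
converges locally uniformly in the disk, so it holds for each Taylor coefficient in $w$. Comparing with (\ref{Adisk}), we see that $\widehat{\Phi'}(\nu)$ has components $-\Gamma(1+i\nu)A^a(p)\psi$. Since $|\Gamma(1+i\nu)|^2=2\ell p/\sinh2\ell p$ and $\omega=u_0\,p\tanh\ell p$, eq.~(\ref{energy}) becomes
\be
(k+h)\,\cE[\psi]=\int\frac{d\nu}{2\pi}\,\frac{\omega(p)}{\nu^2}\,\|\widehat{\Phi'}(\nu)\|^2 .
\label{EPhi}
\ee

Choose an energy $m>0$ and suppose that
\be
I(m)=\frac\ell{\pi^2}\int_{-\infty}^\infty dp\,\ln_+\frac m{\omega(p)}
\label{I}
\ee
is finite, where $\ln_+x=\max(\ln x,0)$. In Appendix A.1 we construct a function $\kappa$, supported on $[0,\infty)$, such that
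\be
\int_0^\infty dt\,|\kappa(t)|^2\le I(m),\qquad |1-\widehat\kappa(\nu)|^2=\min\{1,\omega(p)/m\}.
\label{filter}
\ee
Assume for a moment that $\Phi$ is square integrable, and let $\bar\Phi(s)=\int_0^\infty dt\,\kappa(t)\Phi(s+t)$. By Plancherel's theorem, (\ref{filter}) and (\ref{EPhi}),
\be
\int ds\,\|\Phi-\bar\Phi\|^2\le\frac{k+h}m\,\cE[\psi].
\label{fast}
\ee
On the other hand, the Cauchy-Schwarz inequality and $\int_{-\infty}^t\sigma'(s)\,ds\le\sigma(t)$ give
\be
\int ds\,\langle\bar\Phi,\sigma'\bar\Phi\rangle\le I(m)\int ds\int_s^\infty dt\,\langle\Phi(t),\sigma'(s)\Phi(t)\rangle\le I(m)\,(X+Y).
\label{slow}
\ee
We now write $\Phi=\bar\Phi+(\Phi-\bar\Phi)$ in $Y$. The triangle inequality and $\sigma'\le\frac14$ lead to
\be
\sqrt Y\le\sqrt{I(m)(X+Y)}+\frac12\sqrt{\frac{k+h}m\,\cE[\psi]} .
\label{upper}
\ee

If $\psi$ is not a singlet, $\Phi$ tends to a non-zero constant as $s\to-\infty$. In that case we apply the same steps to $\Phi_R(s)=\eta(s/R)\Phi(s)$, where $\eta$ rises smoothly from $0$ on $(-\infty,-2]$ to $1$ on $[-1,\infty)$. This is allowed because (\ref{fast})--(\ref{upper}) use only the expressions (\ref{XY}) and (\ref{EPhi}) as functionals of $\Phi$. As $R\to\infty$, the integrals (\ref{XY}) converge by dominated convergence. The integral (\ref{EPhi}) converges because $\Phi_R'\to\Phi'$ in $L^2$ and $\omega/\nu^2$ is bounded. Hence (\ref{upper}) holds for all $\psi\in\cD$.

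Combining (\ref{upper}) with (\ref{rigid}) and (\ref{norm}), we arrive at our main result. {\em Let the spin potentials obey (\ref{family}), let $\theta=h/(2k+3h)$, and let $m>0$ satisfy $I(m)<\theta$. Then every smooth vector $\psi$, in every module, satisfies}
\be
\boxed{\ \cE[\psi]\ \ge\ 4m\left(\sqrt\theta-\sqrt{I(m)}\right)^2\|(1-P_\Omega)\psi\|^2 .\ }
\label{main}
\ee
In particular,
\be
\Delta\ge\theta m\qquad\mbox{whenever}\qquad\frac{4\ell}{\pi^2}\int dp\,\ln_+\frac m{\omega(p)}\le\theta .
\label{gapeq}
\ee
If $I(m)$ is finite for one value of $m$, it tends to zero as $m\to0$, by dominated convergence. So {\em the spin sector is gapped as soon as the integral (\ref{I}) converges for some $m>0$}.

The derivation of (\ref{main}) from (\ref{energy}) used only the current algebra. It therefore holds for any compact simple group at any level, with $h$ the dual Coxeter number.

\section{Long-Distance Behavior and the Connection with the Gross-Neveu Model}

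In the abelian model the spectrum begins at $\inf\omega(p)$. Power-law potentials give $\omega\sim|p|^\gamma$ at small $p$ \cite{BN}, and there is no gap when $\gamma>0$. The spin sector behaves differently. The integral (\ref{I}) converges for small $m$ whenever $\omega(p)\ge c\min(1,|p|^\gamma)$, so there is a gap {\em for every exponent $\gamma$}. For instance, if $\omega\ge c|p|^\gamma$ for all $p$, then $I(m)\le(2\gamma\ell/\pi^2)(m/c)^{1/\gamma}$, and (\ref{gapeq}) gives
\be
\Delta\ge c\,\theta\left(\frac{\pi^2\theta}{8\gamma\ell}\right)^\gamma .
\ee

As a first explicit case, take $u_0=\coth^2\ell p$ and $u_1=1$. This is a pure density-density interaction, with a Coulomb singularity $\hat U^s_0\propto1/p^2$ at small $p$. Here $\omega=p\coth\ell p\ge1/\ell$, and (\ref{main}) gives $\Delta\ge4\theta/\ell$. Its partner under (\ref{exchange}) is $u_0=1$, $u_1=\tanh^2\ell p$. This is a pure current-current interaction whose potential $U^s_1$ decays exponentially, and it has $\omega=p\tanh\ell p$. Barci and Na\'on studied an abelian pair with the same behavior at small $p$. They found a common vacuum, with one model massive and the other gapless. In the non-abelian pair the vacuum is again common, and both models are gapped.

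As a second case, take $u_0=1+1/\cosh2\ell p$ and $u_1=1-1/\cosh2\ell p$, which satisfy (\ref{family}). The couplings within each branch then cancel. With no charge interaction, (\ref{H}) becomes
\be
H=H_0+\frac\pi{2\ell(k+N)}\sum_{a\ge1}\int dx\,dy\,\frac{J^a_R(x)\,J^a_L(y)}{\cosh[\pi(x-y)/4\ell]} .
\label{cGN}
\ee
This is the current-current form of the chiral Gross-Neveu model, with the interaction spread over a distance of order $\ell$. Its exact vacuum is (\ref{vacuum}) with $K_c=1$.

For this model $\omega=p\tanh2\ell p$. Put $p_0=\pi^2\theta/16\ell$ and $m=\omega(p_0)$. Then $\omega\ge m$ for $|p|\ge p_0$, while the concavity of $\tanh$ gives $\omega\ge mp^2/p_0^2$ for $|p|\le p_0$. Hence $\int dp\,\ln_+(m/\omega)\le4p_0$, and (\ref{gapeq}) applies.

An upper bound follows from the trial vector $\psi=\cJ^b_{-1}\Omega$. Since $\zeta^{-i\nu}=1-2i\nu w+\dots$, we have $\sum_a\|A^a(p)\psi\|^2=(2h+4k\nu^2)\|\psi\|^2$. We insert this in (\ref{energy}) and use $\int d\nu/\cosh\pi\nu=1$ and $\int\nu^2d\nu/\cosh\pi\nu=\frac14$. Altogether,
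\be
\frac{\pi^2\theta^2}{16\ell}\tanh\frac{\pi^2\theta}8\ \le\ \Delta\ \le\ \frac\pi{4\ell}\,\frac{k+2N}{k+N},\qquad\theta=\frac N{2k+3N}.
\label{twosided}
\ee
For a single channel $\theta\ge\frac14$, so that $0.01<\ell\Delta<\pi/2$ for every $N\ge2$. This includes ordinary spin one-half electrons.

The right movers in $|S\rangle$ have a Fermi distribution at inverse temperature $\beta=4\ell$. The function $\omega=p\tanh(\beta p/2)$ is exactly the gapless dispersion found in \cite{CFHL} for the free-boson version of this construction. Equation (\ref{twosided}) proves, for non-abelian currents, the expectation of that paper that interactions produce a gap of the order of the temperature.

\section{Summary and conclusions}

We have extended the exact GSWF of the NLT to a model with distance-dependent spin-flipping interactions. Three of its four potentials are arbitrary. The relation (\ref{family}) fixes the fourth. Apart from the trivial cases noted in Section 2, it is necessary and sufficient for the non-abelian Bogoliubov operators to have a common null vector. The Jastrow form and the exchange symmetry of \cite{BN} both survive.

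The spectrum changes qualitatively. The commutators of the spin currents imply the inequality (\ref{rigid}), and with it the explicit gap (\ref{main}), even when the same potentials leave the abelian model gapless. This is a proof of dynamical mass generation at finite $N$ for an infinite-dimensional family of continuum Hamiltonians.

The result has limits. For short-range potentials, (\ref{family}) forces $u_1(0)=0$, which is a strong coupling. Our analysis therefore does not reach the weakly coupled relativistic limit of the Gross-Neveu model. The gap is established on the infinite line, and we have not proved a bound uniform in the length of a ring. Finally, we do not claim that the constant in (\ref{main}) is optimal.

\appendix
\section{Two technical steps}

\subsection{The one-sided filter}

We construct the function $\kappa$ of (\ref{filter}) by the classical spectral factorization of prediction theory. The facts about Hardy spaces that we use can be found in \cite{Ko}.

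Let $G(\nu)=\min\{1,\omega(p)/m\}$, so that $\int d\nu\,\ln G=-2\pi I$ with $I=I(m)$. For ${\rm Im}\,z>0$ set
\be
F(z)=\exp\left\{\frac1{2\pi i}\int d\nu\,\frac{\ln G(\nu)}{\nu-z}\right\}.
\ee
Then $\ln|F|^2$ is the Poisson integral of $\ln G$. Thus $|F|\le1$, and $|F|^2=G$ almost everywhere on the real axis. By dominated convergence, $y\,[1-F(iy)]\to I$ as $y\to\infty$.

The function $W={\rm Re}\,(1-F)$ is bounded, non-negative and harmonic. For $y_0>0$ it therefore satisfies
\[
y\,W(iy+iy_0)=\frac1\pi\int dx\,\frac{y^2}{x^2+y^2}\,W(x+iy_0).
\]
Letting $y\to\infty$ and using monotone convergence, we get $\int dx\,W(x+iy_0)=\pi I$. Since $|F|\le1$, we also have $|1-F|^2\le2W$. Hence
\be
\int dx\,|1-F(x+iy_0)|^2\le2\pi I\qquad\mbox{for all }y_0>0 .
\ee
By the Paley-Wiener theorem, $1-F(z)=\int_0^\infty dt\,\kappa(t)e^{izt}$ for some $\kappa$ with $\int dt\,|\kappa|^2\le I$. This proves (\ref{filter}).

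\subsection{Smooth vectors and unbounded potentials}

Keep $u_0$ bounded for the moment, and write $\zeta^{-i\nu}=\sum_{n\ge0}c_n(\nu)w^n$. On the circle $|w|=r$ we have $|\arg\zeta|\le2\arctan r\le\pi/2-(1-r)$. Cauchy's estimate with $r=n/(n+1)$ gives
\be
|c_n(\nu)|\le\exp\left\{1+\frac{\pi|\nu|}2-\frac{|\nu|}{n+1}\right\}.
\ee
It follows that $\int d\nu\,|c_n|^2/\cosh^2\ell p\le4e^2(n+1)$.

By (\ref{sug}), $\sum_a\|\cJ^a_n\psi\|^2\le2(k+h)\langle\psi,L_0\psi\rangle$ for $n\ge0$. Moreover, $\cJ^a_n$ annihilates the components of $\psi$ with $L_0<n$. Hence $\|\cJ_n^a\psi\|\le C(n+1)^{-5/2}\|(1+L_0)^3\psi\|$. Summing over $n$ in (\ref{Adisk}), we obtain
\be
\cE[\psi]^{1/2}\le C'\,\|(1+L_0)^3\psi\| .
\ee
So (\ref{main}) extends by continuity from $\cD$ to all smooth vectors.

If $u_0$ is unbounded, $\cE[\psi]$ may be infinite, and we replace $u_0$ by $\min(u_0,M)$. This can only lower $\cE[\psi]$. It increases $I(m)$ by at most
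\[
\frac\ell{\pi^2}\int dp\,\ln_+\frac m{Mp\tanh\ell p},
\]
which tends to zero as $M\to\infty$. Taking this limit gives (\ref{main}) in general.

\end{document}
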